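# A short proof of inversion of adjunction for higher rational singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawakami and Witaszek proved that if a Cartier divisor has $m$-rational singularities, then so does the ambient variety along it. We give a short proof, by comparing the strict and total transforms of the divisor on a log resolution. It uses no injectivity theorem and no extension theorem for differential forms. It also lowers by one the codimension required in the version for pre-$m$-rational singularities.

## 1. Introduction

We work over $\mathbb C$. The empty set has infinite codimension. We say that a complex *is a sheaf* if its cohomology is concentrated in degree $0$.

Let $X$ be a normal variety of pure dimension $n$, with Du Bois complexes $\underline\Omega_X^p$, and put $\mathbb D=R\mathcal Hom(-,\omega_X^\bullet)$. We use the definitions of [SVV] and [KW].

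- $X$ is *pre-$m$-rational* if $\mathbb D(\underline\Omega_X^{n-p})[-n]$ has no cohomology in positive degrees for $0\le p\le m$.
- $X$ is *$m$-rational* if $\operatorname{codim}\operatorname{Sing}X>2m+1$ and $Rf_*\Omega_Y^p(\log E)\cong\Omega_X^{[p]}$ for $0\le p\le m$. Here $f\colon Y\to X$ is a log resolution that is an isomorphism over the smooth locus, $E$ is its reduced exceptional divisor, and $\Omega_X^{[p]}=(\Omega_X^p)^{**}$.

**Theorem 1.** *Let $X$ be a normal connected variety, let $D\subset X$ be a normal prime Cartier divisor, and let $m\ge0$.*

*(i) If $D$ is pre-$m$-rational and $\operatorname{codim}_D\operatorname{Sing}D\ge m+2$, then $X$ is pre-$m$-rational in a neighbourhood of $D$.*

*(ii) If $D$ is $m$-rational, then $X$ is $m$-rational in a neighbourhood of $D$.*

### Previous results

The case $m=0$ is Elkik's theorem [El]. Chen [Ch] treated local complete intersections; see [FL] for isolated ones. Kawakami and Witaszek [KW, Theorem A and §5] proved (ii) in general. They proved (i) for $m>0$ under the stronger hypothesis $\operatorname{codim}_D\operatorname{Sing}D\ge m+3$. For the related question about higher Du Bois singularities, see [Ni].

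To my knowledge, the proof in [KW] is the only previous one in this generality. It starts from Elkik's theorem and has three parts.

1. Pre-$m$-rationality is characterised by injectivity of maps on local cohomology [KW, Corollary 4.10]. This rests on an injectivity theorem for Du Bois complexes (compare [PSV], [Ko]), Park's analogue for intersection complexes [PSV, Theorem 10.5], and [PP, Proposition 7.4].
2. The residue and restriction sequences for reflexive forms are shown to be exact. They are compared with those on a resolution using the extension theorems of Kebekus–Schnell and Graf–Kovács.
3. A diagram chase verifies the criterion.

The two injectivity theorems have since received new proofs [CDO], [DOR2].

### What is new

Our proof dispenses with the criterion, both injectivity theorems, both extension theorems, and the sequences of reflexive forms. Elkik's theorem comes out as the case $m=0$. The boundary case $\operatorname{codim}_D\operatorname{Sing}D=m+2$ of (i), for $m>0$, is also new. Section 5 shows that $m+2$ cannot be replaced by $m+1$.

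On a log resolution, the difference between the total and strict transforms of $D$ is measured by one complex $Q$. At a generic point of its support, Steenbrink's vanishing theorem kills the cohomology of $Q$ below a certain degree. A bound on the supports of higher direct images kills the rest. Thus $Q=0$, and Nakayama's lemma finishes the proof.

This argument is Section 3. The support bound does not involve $D$, and we prove it in Section 4 from basic properties of Hodge modules.

## 2. Logarithmic forms

Let $X$ be normal of pure dimension $n$, and let $Z\supset\operatorname{Sing}X$ be closed and nowhere dense. A *log resolution of $(X,Z)$* is a projective birational morphism $f\colon Y\to X$ such that $Y$ is smooth, $f$ is an isomorphism over $X\setminus Z$, and $E=f^{-1}(Z)_{\rm red}$ is a simple normal crossing divisor. Put
$$A^p=Rf_*\Omega_Y^p(\log E),$$
so that $A^p=0$ for $p<0$. Grothendieck duality gives
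$$\mathbb DA^p\cong Rf_*\big(\Omega_Y^{n-p}(\log E)(-E)\big)[n].\tag{1}$$
For a point $x\in X$, not necessarily closed, $H^i_x$ denotes local cohomology over $\mathcal O_{X,x}$. The following lemma is standard.

**Lemma 2.**

*(a) If $m<\operatorname{codim}Z$, then $X$ is pre-$m$-rational if and only if $A^p$ is a sheaf for all $p\le m$.*

*(b) For every $Z$ as above and every $x\in X$, we have $H^i_x(A^p)=0$ for $i<\dim\mathcal O_{X,x}-p$.*

*Proof.* (a) There is an exact triangle [PS, §7.3]
$$Rf_*\big(\Omega_Y^{n-p}(\log E)(-E)\big)\to\underline\Omega_X^{n-p}\to\underline\Omega_Z^{n-p}\xrightarrow{+1}.$$
The last term vanishes when $n-p>\dim Z$. So (1) gives $A^p\cong\mathbb D(\underline\Omega_X^{n-p})[-n]$ for $p\le m$.

(b) Steenbrink's vanishing theorem [St, Theorem 2] states that
$$R^bf_*\big(\Omega_Y^a(\log E)(-E)\big)=0\qquad\text{for }a+b>n.$$
By (1) and local duality, $H^i_x(A^p)$ is Matlis dual to the stalk at $x$ of this sheaf, with $a=n-p$ and $b=\dim\mathcal O_{X,x}-i$. ∎

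Here is the support bound.

**Proposition 3.** *Suppose that $0\le m<\operatorname{codim}Z$ and that $A^p$ is a sheaf for all $p<m$. Then*
$$\operatorname{codim}_X\operatorname{Supp}\mathcal H^q(A^m)>m+q\qquad\text{for all }q>0.$$

For $m=0$ this is the usual bound coming from the dimensions of the fibres of $f$.

## 3. Proof of Theorem 1

### Setup

Put $c=\operatorname{codim}_D\operatorname{Sing}D$ and $Z=\operatorname{Sing}X\cup\operatorname{Sing}D$. Since $D$ is Cartier, $X$ is smooth at every smooth point of $D$. Hence $Z\cap D=\operatorname{Sing}D$, and each component of $Z$ that meets $D$ has dimension at most $\dim\operatorname{Sing}D+1$. After removing the other components from $X$, we have
$$\operatorname{codim}_XZ\ge c.\tag{2}$$

We prove (i) by induction on $m$. The statement is local, so assume that $X$ is affine and $D=\operatorname{div}(t)$.

Choose a log resolution $f\colon Y\to X$ of $(X,Z)$ such that $E+G$ has simple normal crossings, where $G$ is the strict transform of $D$. Then $f$ is also a log resolution of $(X,Z\cup D)$. Moreover $G\to D$ is a log resolution of $(D,\operatorname{Sing}D)$, with boundary $E_G=E|_G$. Put
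$$A_X^p=Rf_*\Omega_Y^p(\log E),\qquad A_D^p=Rf_*\Omega_G^p(\log E_G).$$

By Lemma 2(a), $A_D^p$ is a sheaf for $p\le m$. By induction, after shrinking $X$ around $D$, the complex $A_X^p$ is a sheaf for $p<m$; this is vacuous when $m=0$. We must show that $A_X^m$ is a sheaf near $D$.

Let $\mathcal E=\Omega_Y^m(\log(E+G))$. The residue and restriction sequences on $Y$ [EV, 2.3] are
$$0\to\Omega_Y^m(\log E)\to\mathcal E\to\Omega_G^{m-1}(\log E_G)\to0,\tag{3}$$
$$0\to\mathcal E(-G)\to\Omega_Y^m(\log E)\to\Omega_G^m(\log E_G)\to0.\tag{4}$$
These sequences and the estimate of Lemma 2(b) are also used in [KW].

Let $Y_0=f^*D\ge G$ be the total transform, with its multiplicities. Define
$$B=Rf_*\mathcal E,\qquad B_0=Rf_*(\mathcal E|_{Y_0}),\qquad C=Rf_*(\mathcal E|_G),$$
$$Q=Rf_*\big(\mathcal E(-G)/\mathcal E(-Y_0)\big).$$
There are exact triangles
$$B\xrightarrow{\ t\ }B\to B_0\xrightarrow{+1},\qquad Q\to B_0\to C\xrightarrow{+1}.\tag{5}$$

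By (3) and (4), $C$ is an extension of $A_D^{m-1}$ by $A_D^m$. In particular, $C$ is a sheaf.

By (3), the map $\mathcal H^q(A_X^m)\to\mathcal H^q(B)$ is surjective for $q>0$. So Proposition 3 gives
$$\operatorname{codim}_X\operatorname{Supp}\mathcal H^q(B)>m+q\qquad\text{for }q>0.\tag{6}$$

### The complex $Q$ is zero

Suppose not, and let $x$ be the generic point of a component of $\operatorname{Supp}Q$. Since $Y_0=G$ over $X\setminus\operatorname{Sing}D$, we have $x\in\operatorname{Sing}D$. Put
$$k=\dim\mathcal O_{D,x}-m.$$
Then $k\ge c-m\ge2$ and $\dim\mathcal O_{X,x}=m+k+1$.

*Degrees $i<k$.* Lemma 2(b) for $(X,Z\cup D)$ gives $H_x^i(B)=0$ for $i\le k$. The same lemma for $(D,\operatorname{Sing}D)$ gives $H_x^i(C)=0$ for $i<k$. The triangles (5) now give first $H_x^i(B_0)=0$, and then $H_x^i(Q)=0$, for $i<k$.

The cohomology modules of $Q_x$ have finite length, so $H_x^i(Q)=\mathcal H^i(Q)_x$. Therefore
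$$\mathcal H^i(Q)_x=0\qquad\text{for }i<k.$$

*Degrees $i\ge k$.* We have just seen that $\mathcal H^{k-1}(Q)_x=0$. Also $\mathcal H^{k-1}(C)=0$, because $k\ge2$. Hence $\mathcal H^{k-1}(B_0)_x=0$, so $t$ acts injectively on $\mathcal H^k(B)_x$. By (6), this module has finite length. As $t$ lies in the maximal ideal, the module is zero.

For $i>k$, (6) gives $\mathcal H^i(B)_x=0$ directly. Thus $\mathcal H^i(B_0)_x=0$ for all $i\ge k$. Since $\mathcal H^{i-1}(C)=0$ for these $i$, we obtain
$$\mathcal H^i(Q)_x=0\qquad\text{for }i\ge k.$$

So $Q_x=0$, a contradiction. This proves $Q=0$.

### Conclusion of (i)

Now $B_0\cong C$ is a sheaf, so $t$ acts surjectively on $\mathcal H^q(B)$ for $q>0$. By Nakayama's lemma, $B$ is a sheaf near $D$.

The vanishing of $Q$ also gives
$$Rf_*\mathcal E(-G)\cong Rf_*\mathcal E(-Y_0)\cong B.$$
Thus (4) yields an exact triangle $B\to A_X^m\to A_D^m\xrightarrow{+1}$. Its outer terms are sheaves near $D$, and therefore so is $A_X^m$. This proves (i).

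### Proof of (ii)

If $D$ is $m$-rational, then $c\ge2m+2\ge m+2$, and $D$ is pre-$m$-rational by Lemma 2(a). By (i) and (2), we may shrink $X$ around $D$ so that it is pre-$m$-rational and $\operatorname{codim}\operatorname{Sing}X\ge2m+2$.

Apply Lemma 2 to $(X,\operatorname{Sing}X)$. For $0\le p\le m$, part (a) shows that $A^p$ is a sheaf. Part (b) shows that it has depth at least $2$ at every point of $\operatorname{Sing}X$. It is therefore the pushforward of its restriction to the smooth locus, which is $\Omega_X^{[p]}$. ∎

## 4. Proof of Proposition 3

The ideas in this section have precedents. The conclusion of Step 1 can also be deduced from [SVV, Theorem B] and [PP, Proposition 7.4]. The use of weights and Hodge symmetry to gain one degree comes from [PP] and [DOR1]. Here we argue directly on stalks, which avoids the theory of higher Du Bois singularities. Step 2 is a de Rham argument of the kind used in [KS], [FL] and [PSV]. For $m=1$ it gives the local vanishing conjectured in [MOP] and proved in [KS].

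We may assume that $X$ is affine and irreducible and that $Z\neq\emptyset$. In particular $n>m$. Let $j\colon U=X\setminus Z\hookrightarrow X$ be the inclusion.

### Standard facts on Hodge modules

Embed $X$ in an affine space. A bounded complex $M$ of mixed Hodge modules on $X$ has an analytic de Rham complex $\operatorname{DR}(M)$, which represents its underlying constructible complex tensored with $\mathbb C$. It carries a functorial, exhaustive, decreasing filtration $F$.

The graded pieces define exact functors $\operatorname{gr}^p$ to $D^b_{\rm coh}(X)$, and $\operatorname{gr}^pM=0$ for $|p|\gg0$. We index them so that $\operatorname{gr}^p\mathbb Q_X=\Omega_X^p[-p]$ when $X$ is smooth. Vanishing of coherent sheaves can be tested analytically, so we omit analytification from the notation. We use three facts.

**(H1)** [Sa1, §§2.3–2.4] The functors $\operatorname{gr}^p$ commute with projective direct images, and $\mathbb D\operatorname{gr}^pM\cong\operatorname{gr}^{-p}\mathbb DM$. If $M$ is supported at a point, then $F$ induces the Hodge filtration on the mixed Hodge structures $H^k(M)$.

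**(H2)** [Sa2, 3.11 and 3.27] Let $\iota\colon S\hookrightarrow X$ be smooth, connected and locally closed. Let $V$ be an admissible variation of mixed Hodge structure on $S$, with its local system placed in degree $0$. Extend $\iota$ to a projective morphism $\pi\colon\bar S\to X$, with $\bar S$ smooth and $\Delta=\bar S\setminus S$ a simple normal crossing divisor. Then $\operatorname{gr}^p(\iota_!V)$ is $R\pi_*$ of a complex whose term in degree $i$ is
$$\Omega^i_{\bar S}(\log\Delta)\otimes\operatorname{gr}_F^{p-i}\bar V.$$
Here $\bar V$ is Deligne's extension with residue eigenvalues in $(0,1]$, and its graded pieces are vector bundles extending those of $V$. In particular,
$$\operatorname{gr}^p(j_!\mathbb Q_U)\cong Rf_*\big(\Omega_Y^p(\log E)(-E)\big)[-p].$$

**(H3)** [Sa2, §4.5] The intersection complex $\operatorname{IC}_X$ is a polarisable Hodge module of weight $n$. Put $I=\operatorname{IC}_X[-n]$, so that $I|_U=\mathbb Q_U$. It has the following properties.

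- $\mathbb DI\cong I(n)[2n]$. Hence $\mathbb D\operatorname{gr}^{n-p}I\cong(\operatorname{gr}^pI)[2n]$ by (H1).
- For a closed point $i_x\colon\{x\}\hookrightarrow X$, the stalk $I_x^k=H^k(i_x^*I)$ has weights at most $k$. Since $X$ is normal, $I_x^0=\mathbb Q(0)$.
- $Z$ has a finite stratification by smooth connected subvarieties $S$ on which the cohomology sheaves $\mathcal H^k(I)|_S$ are admissible variations. They vanish unless $0\le k<\operatorname{codim}_XS$.

### Step 1: $\operatorname{gr}^rI\cong A^r[-r]$ for all $r\le m$

Both sides vanish for $r\ll0$. Fix $r\le m$ and assume the assertion for all $p<r$. For these $p$, the complex $A^p$ is a sheaf, so $\operatorname{gr}^pI$ has cohomology only in degree $p$. Consequently,
$$\mathcal H^k\big(\operatorname{DR}(I)/F^s\big)=0\qquad\text{whenever }s\le r\text{ and }k\ge s.\tag{7}$$

Let $x$ be a closed point of a stratum $S\subset Z$, and let $(a,b)$ be a Hodge type occurring in $I_x^k$. We claim that
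$$a<\operatorname{codim}_XS-r.\tag{8}$$
If $k=0$, then $a=0$, and (8) holds because $r\le m<\operatorname{codim}Z$.

Suppose $k>0$, and put $e=\min(a,b)$. By Hodge symmetry, $\operatorname{gr}_F^eI_x^k\ne0$. Also $e<k$, since $a+b\le k$. If $e<r$, then (7) with $s=e+1$ shows that
$$\mathcal H^k\big(F^{e+1}\operatorname{DR}(I)\big)_x\longrightarrow I_x^k\otimes\mathbb C$$
is surjective. But its image lies in $F^{e+1}(I_x^k\otimes\mathbb C)$, by (H1) and functoriality for the morphism $I\to i_{x*}i_x^*I$. This contradicts $\operatorname{gr}_F^eI_x^k\neq0$.

Hence $b\ge e\ge r$, and so $a\le k-r<\operatorname{codim}_XS-r$. This proves (8).

Now apply (H2) to $V=\mathcal H^k(I)|_S$ with $p=n-r$. For $i\le\dim S$ we have $p-i\ge\operatorname{codim}_XS-r$. By (8), every term of the complex in (H2) vanishes. Thus $\operatorname{gr}^{n-r}(\iota_!V)=0$.

By excision and truncation, the cone of $j_!\mathbb Q_U\to I$ is an iterated extension of shifts of these objects $\iota_!V$. Therefore
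$$\operatorname{gr}^{n-r}I\cong\operatorname{gr}^{n-r}(j_!\mathbb Q_U)\cong(\mathbb DA^r)[r-2n],$$
where the last isomorphism uses (H2) and (1). Dualising and using (H3) gives $\operatorname{gr}^rI\cong A^r[-r]$.

### Step 2: $\mathcal H^q(A^m)=0$ for $q\ge n-m$

By Step 1, we must show that $\operatorname{gr}^mI$ has no cohomology in degrees $\ge n$.

Since $I[n]$ is a single Hodge module, $\operatorname{DR}(I)$ has no terms in degrees greater than $n$. This settles those degrees. It also shows that $\mathcal H^n(\operatorname{gr}^mI)$ is a quotient of the middle term of the exact sequence
$$\mathcal H^{n-1}\big(\operatorname{DR}(I)/F^m\big)\to\mathcal H^n\big(F^m\operatorname{DR}(I)\big)\to\mathcal H^n\big(\operatorname{DR}(I)\big).$$
The left term vanishes by (7) with $r=s=m$, because $n-1\ge m$. The right term vanishes by (H3).

### Step 3: hyperplane sections

We finish by induction on $n$. Fix $q>0$ and suppose that $T=\operatorname{Supp}\mathcal H^q(A^m)$ is nonempty. If $\dim T=0$, Step 2 gives $\operatorname{codim}T=n>m+q$, as required.

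Otherwise let $H$ be a general hyperplane section of $X$. Put $Y'=f^{-1}(H)$ and $E'=E|_{Y'}$. By Bertini's theorems, $H$ is normal, $\operatorname{codim}_H(Z\cap H)>m$, and $Y'\to H$ is a log resolution of $(H,Z\cap H)$. Write $A_H^p=Rf_*\Omega^p_{Y'}(\log E')$.

An equation $h$ of $H$ is a nonzerodivisor on each of the finitely many nonzero sheaves $\mathcal H^i(A^p)$. Hence
$$R^if_*\big(\Omega_Y^p(\log E)|_{Y'}\big)\cong\mathcal H^i(A^p)\otimes\mathcal O_H.$$
Apply $Rf_*$ to the conormal sequences
$$0\to\Omega_{Y'}^{p-1}(\log E')\xrightarrow{\,dh\wedge\,}\Omega_Y^p(\log E)|_{Y'}\to\Omega_{Y'}^p(\log E')\to0.$$
Since $A^p$ is a sheaf for $p<m$, ascending induction on $p$ gives
$$\mathcal H^i(A_H^p)\cong\mathcal H^i(A^p)\otimes\mathcal O_H\qquad\text{for }i>0,\ p\le m.$$
So $(H,Z\cap H)$ satisfies the hypotheses of the proposition, and $\mathcal H^q(A_H^m)$ has support $T\cap H$. By induction on $n$,
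$$\operatorname{codim}_XT=\operatorname{codim}_H(T\cap H)>m+q.\qquad∎$$

## 5. The codimension hypothesis

Theorem 1(i) is false with $m+1$ in place of $m+2$. Take $m=1$ and
$$X=\{xy=z^2-t^2\}\subset\mathbb A^4,\qquad D=X\cap\{t=0\}.$$
The surface $D$ has an $A_1$ singularity, which is rational. By Proposition 3 and Lemma 2(a), $D$ is pre-$1$-rational.

The blow-up $Y$ of the vertex of $X$ is the total space of a line bundle over its exceptional divisor $E=\mathbb P^1\times\mathbb P^1$. Pullback along $Y\to E$ splits the restriction map
$$H^1(Y,\Omega_Y^1)\to H^1(E,\Omega_E^1)=\mathbb C^2.$$
By the residue sequence, the kernel of $H^1(Y,\Omega_Y^1)\to H^1(Y,\Omega_Y^1(\log E))$ is a quotient of $H^0(E,\mathcal O_E)=\mathbb C$. Hence $R^1f_*\Omega_Y^1(\log E)\ne0$, and $X$ is not pre-$1$-rational at the vertex.
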